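\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3.3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Emk}{\mathcal{E}_{m,k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title[A short proof of the Thomason--Wales bound]{A short proof of the
Thomason--Wales bound for graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the infimum of the numbers $c$ such that every graph $G$ with
at least $c|G|$ edges has $H$ as a minor. Thomason and Wales proved that
$$
c(H)\leq(0.319\ldots+o_d(1))|H|\sqrt{\log d}
$$
for every graph $H$ of average degree $d$, where the constant is best
possible. We give a short, self-contained proof, whose only tools are
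Menger's theorem and Markov's inequality. It also shows that the error term
can be taken to be $O(|H|\log\log d)$.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\succ H$, and call $H$ a \textsl{minor} of $G$, if a copy of $H$
can be produced from a subgraph of $G$ by contracting disjoint connected
sets of vertices, the \textsl{branch sets}, to single vertices. The number
of edges needed to force a given minor is measured by the following
function, which Mader~\cite{Mader67} showed to be finite.

\begin{dfn}
The number $c(H)$ is the infimum of all $c$ such that $G\succ H$ for every
non-empty graph $G$ with $e(G)\geq c|G|$.
\end{dfn}

Complete graphs were studied first. Mader~\cite{Mader68} obtained
$c(K_t)=O(t\log t)$. Kostochka~\cite{Kos} and Thomason~\cite{T84} reduced
this to $O(t\sqrt{\log t})$, which is the order of the lower bound supplied
by random graphs~\cite{BCE}. Thomason~\cite{T01} later proved that
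$c(K_t)=(\alpha+o(1))t\sqrt{\log t}$, with the following value of $\alpha$.

\begin{dfn}
Put
$$
\alpha=\max_{0<p<1}\frac{p/2}{\sqrt{\log(1/(1-p))}}=0.319\ldots\,.
$$
\end{dfn}

Myers and Thomason~\cite{MT} extended this work to graphs $H$ whose average
degree $d$ is at least a fixed power of $|H|$. Assuming only that $d$ is
large, Reed and Wood~\cite{RW} proved $c(H)\leq1.9475|H|\sqrt{\log d}$, and
Norin, Reed, Thomason and Wood~\cite{NRTW} proved
$c(H)\geq(\alpha-o_d(1))|H|\sqrt{\log d}$ for almost all $H$. Thomason and
Wales~\cite{TW} then closed the gap with the theorem that we reprove here.
It includes the upper bound of~\cite{T01} as the case $H=K_t$.

\begin{theorem}[Thomason and Wales]\label{T:main}
For each $\epsilon>0$ there is a number $D(\epsilon)$ such that
$c(H)<(\alpha+\epsilon)|H|\sqrt{\log d}$ whenever $H$ has average degree
$d>D(\epsilon)$.
\end{theorem}

The proof in~\cite{TW} has a dense case and a sparse case. The dense case
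imports a partition theorem from~\cite{T01}, and then repairs the partition
by means of two random reservoirs, the connector and the projector. The
sparse case cuts $H$ into pieces, finds each as a rooted minor, and joins
them by rerouted paths, with a separate argument for unbalanced bipartite
subgraphs.

None of these devices is needed below. In the dense case, a few lines of
weighted counting replace the partition theorem, and the branch sets need
no repair because their connectedness is arranged in advance. In the sparse
case, one application of Menger's theorem gives a single minor to which the
dense case applies. A reduction of this kind was used by Hendrey, Norin and
Wood~\cite[Section~6]{HNW} for a different extremal problem. We also borrow
from Reed and Wood~\cite{RW}, and from the short proof by Alon, Krivelevich
and Sudakov~\cite{AKS} that $c(K_t)=O(t\sqrt{\log t})$; neither of those
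arguments gives the sharp constant. The borrowings are identified where
they occur.

Logarithms are natural. We denote the order, size, minimum degree and
connectivity of $G$ by $|G|$, $e(G)$, $\delta(G)$ and $\kappa(G)$. Like the
earlier proofs, ours starts from a minimal graph in a class of the type
introduced by Mader~\cite{Mader68}. The next lemma is standard;
see~\cite[Section~2]{T01}.

\begin{dfn}
For integers $m$ and $k$ with $1\leq k\leq m/2$, let $\Emk$ be the class of
graphs $G$ with $|G|\geq m$ and $e(G)>m(|G|-k)$.
\end{dfn}

\begin{lemma}\label{L:minimal}
Suppose that $G$ lies in $\Emk$ but no proper minor of $G$ does. Then
$e(G)\leq m|G|$, $\delta(G)>m$, $\kappa(G)>k$, and the ends of each edge
have at least $m$ common neighbours.
\end{lemma}

\begin{proof}
Let $n=|G|$. We have $n>m$, since $\binom m2<m(m-k)$. As no edge can be
deleted, $e(G)=m(n-k)+1\leq mn$. Deleting a vertex or contracting an edge
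must therefore lose at least $m+1$ edges, which gives the claims about
degrees and common neighbours. Finally, suppose that $G=G[A]\cup G[B]$ with
$A\setminus B$ and $B\setminus A$ non-empty. Then $|A|,|B|>\delta(G)>m$, so
by minimality
$$
m(n-k)<e(G)\leq m(|A|-k)+m(|B|-k)=m(n+|A\cap B|-2k).
$$
Hence $|A\cap B|>k$.
\end{proof}

The two halves of the proof are linked by one parameter.

\begin{dfn}
For a graph $G$ of order $n$, put
$$
q(G)=1-\frac{2e(G)}{n^2}\qquad\text{and}\qquad
\lambda(G)=n\sqrt{\log(1/q(G))}.
$$
\end{dfn}

Thus $q(G)$ is the probability that two independent uniformly random
vertices are non-adjacent. It is positive, since no vertex is adjacent to
itself. Taking $p=1-q(G)$ in the definition of $\alpha$, and in the
inequality $\log(1/(1-p))\geq p$, gives respectively
\begin{equation}\label{E:lambda}
\lambda(G)\geq\frac{e(G)}{\alpha|G|}\qquad\text{and}\qquad
\lambda(G)\geq\sqrt{2e(G)}.
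\end{equation}

Theorem~\ref{T:main} is a consequence of the next two results, which are
proved in \S\ref{S:dense} and \S\ref{S:sparse}.

\begin{theorem}\label{T:dense}
For each $0<\epsilon<1$ there is a number $D_1(\epsilon)$ with the following
property. Let $H$ have average degree $d>D_1(\epsilon)$, and put
$T=|H|\sqrt{\log d}$. If $|G|\leq T/\epsilon$, $\kappa(G)\geq\epsilon T$ and
$\lambda(G)\geq(1+\epsilon)T$, then $G\succ H$.
\end{theorem}

\begin{theorem}\label{T:sparse}
Let $m$ and $r$ be positive integers with $m\geq240r$. Every non-empty graph
$G$ with $e(G)\geq m|G|$ has a minor $F$ with $|F|\leq36m$,
$\kappa(F)\geq r$ and $\lambda(F)\geq(m-15r)/\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to treat $\epsilon<1$. Put $T=|H|\sqrt{\log d}$,
$m=\lfloor(\alpha+\epsilon/2)T\rfloor$ and
$r=\lfloor\epsilon T/1000\rfloor$. For large $d$ we have $m\geq240r$ and
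$m-15r\geq(1+\epsilon)\alpha T$. By Theorem~\ref{T:sparse}, every non-empty
$G$ with $e(G)\geq m|G|$ has a minor $F$ with $|F|\leq36T$,
$\kappa(F)\geq\epsilon T/2000$ and $\lambda(F)\geq(1+\epsilon)T$.
Theorem~\ref{T:dense}, with $\epsilon/2000$ for $\epsilon$, gives
$F\succ H$. So $c(H)\leq m<(\alpha+\epsilon)T$.
\end{proof}

\section{The Dense Case}\label{S:dense}

To prove Theorem~\ref{T:dense} we find a minor of $G$ that has slightly more
than $|H|$ vertices and in which the proportion of non-adjacent pairs is
$o(1/d)$. Each branch set is the union of a small \textsl{core} and a much
larger random set. The cores are chosen first, greedily. Each is connected
and dominates nearly all of $G$, so it is very likely to stay connected
when its random set is added. The random sets provide the edges between the
branch sets.

\subsection{Edges between random sets}

In a random graph with edge probability $1-q$, two disjoint sets of size
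$l$ have no edge between them with probability $q^{l^2}$.
Thomason~\cite[Theorem~3.1]{T01} discovered that a comparable bound holds
in any graph once a few atypical sets are discarded. He proved this by
sampling in a way that balances high and low degrees. We sample uniformly,
and let a weight compensate for the degrees.

\begin{lemma}\label{L:random}
Let $G$ be a graph with $q(G)=q$, let $l$ be a positive integer and let
$\omega\geq1$. Some of the tuples in $V(G)^l$ can be designated
\emph{good} so that, for independent uniformly random $X,Y\in V(G)^l$,
\begin{align*}
&\Pr[\,X\text{ is not good}\,]\leq2/\omega,\\
&\Pr[\,X\text{ and }Y\text{ are good and no edge joins them}\,]
\leq\omega^{2l}q^{l^2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $n=|G|$ and $q_v=1-\deg(v)/n$. The numbers $q_v$ are positive and their
average is $q$. For $X=(x_1,\ldots,x_l)$, let $S(X)$ be the set of vertices
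adjacent to no $x_i$, so that $\Pr[v\in S(X)]=q_v^l$. The random variables
$$
f(X)=\prod_{i=1}^l\frac{q_{x_i}}{q}\qquad\text{and}\qquad
g(X)=\frac1n\sum_{v\in S(X)}q_v^{-l}
$$
therefore both have mean $1$. Call $X$ good if $f(X)\leq\omega$ and
$g(X)\leq\omega$. Markov's inequality gives the first claim.

Now fix a good $X$. No edge joins $X$ to $Y$ exactly when $Y\in S(X)^l$, and
a good $Y$ satisfies $\omega/f(Y)\geq1$. So the probability that $Y$ is good
and not joined to $X$ is at most
\[
\frac1{n^l}\sum_{Y\in S(X)^l}\Bigl(\frac{\omega}{f(Y)}\Bigr)^{l}
=\omega^lq^{l^2}g(X)^l\leq\omega^{2l}q^{l^2}.\qedhere
\]
\end{proof}

\subsection{Cores and nearly complete minors}

The greedy removal of small, connected, nearly dominating sets is taken
from~\cite{AKS}. There these sets are the whole branch sets. Here they use
a negligible part of the graph, so a crude bound on their size is enough.

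\begin{lemma}\label{L:cores}
Let $G$ have order $n$ and $\delta(G)\geq2\gamma n$, where $\gamma>0$. Let
$a$ and $s$ be positive integers with
$3as/\gamma\leq\min\{\gamma n,\kappa(G)\}$. Then $G$ has disjoint connected
sets $C_1,\ldots,C_s$, of size at most $3a/\gamma$, such that for each $i$
at most $e^{-\gamma a}n$ vertices of $G$ have no neighbour in $C_i$.
\end{lemma}

\begin{proof}
Suppose that $C_1,\ldots,C_{i-1}$ have been chosen, and delete them to
obtain $G_i$. Fewer than $\min\{\gamma n,\kappa(G)\}$ vertices are deleted,
so $G_i$ is connected and every vertex of $G$ has at least $\gamma n$
neighbours in $G_i$. A given vertex is adjacent to none of $a$ independent
uniformly random vertices of $G_i$ with probability at most
$(1-\gamma)^a\leq e^{-\gamma a}$. Hence there is a set $A\subseteq V(G_i)$,
with $1\leq|A|\leq a$, in which all but at most $e^{-\gamma a}n$ vertices of
$G$ have a neighbour.

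No vertex of $G_i$ has more than three neighbours on a shortest path $P$ of
$G_i$. Summing degrees along $P$ gives $|P|\gamma n\leq3n$, that is,
$|P|\leq3/\gamma$. Form $C_i$ by joining one vertex of $A$ to all the others
by shortest paths in $G_i$.
\end{proof}

The structure of $H$ enters only through the next lemma. Its method, a
random embedding followed by subdivision of the missing edges, is that of
Reed and Wood~\cite{RW}; a similar random assignment is used in~\cite{TW}.

\begin{lemma}\label{L:complete}
Let $H$ have $t$ vertices and average degree $d>0$, and let $b\geq t/d$. If
a graph $J$ has at least $t+3b$ vertices and at most $bt/(2d)$ non-edges,
then $J\succ H$.
\end{lemma}

\begin{proof}
At most $b$ vertices of $J$ lie in more than $t/d$ non-edges. Let $Z$
consist of $t$ of the other vertices. Under a random bijection from $V(H)$
to $Z$, the expected number of edges of $H$ sent to non-edges is at most
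$$
\frac{td}{2}\cdot\frac{bt}{2d}\Big/\binom t2=\frac{bt}{2(t-1)}\leq b.
$$
Fix a bijection with at most $b$ such edges. Any two vertices of $Z$ have at
least $3b-2t/d\geq b$ common neighbours outside $Z$, so these edges can be
replaced by paths of length two with distinct middle vertices outside $Z$.
Thus $J$ contains a subdivision of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Asymptotic notation refers to $d\to\infty$ with $\epsilon$ fixed, and is
uniform in $G$ and $H$. Write $t=|H|$, $n=|G|$ and $L=\sqrt{\log d}$. Then
$t>d$, $n=\Theta(tL)$ and $\delta(G)\geq\kappa(G)\geq\epsilon^2n$. Put
$$
s=\lceil(1+\epsilon/2)t\rceil,\qquad\gamma=\epsilon^2/2,\qquad
a=\lceil\sqrt L\,\rceil,\qquad\omega=L.
$$

Since $as=o(n)$, Lemma~\ref{L:cores} supplies cores $C_1,\ldots,C_s$.
Deleting them leaves a graph $G'$ of order $n'=(1-o(1))n$. Let $q=q(G')$.
Counting non-adjacent ordered pairs shows that $q\leq(n/n')^2q(G)$. As
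$\log(1/q(G))\geq\delta(G)/n\geq2\gamma$, it follows that
$\lambda(G')\geq(1-o(1))\lambda(G)$. Let
$l=\lfloor n'/s\rfloor=\Theta(L)$. Then
\begin{equation}\label{E:size}
l\sqrt{\log(1/q)}=(1-o(1))\frac{\lambda(G')}{s}
\geq\Bigl(\frac{1+\epsilon}{1+\epsilon/2}-o(1)\Bigr)L.
\end{equation}
So $q^{l^2}\leq d^{-1-\Omega(1)}$, whereas
$\omega^{2l}=e^{O(L\log L)}=d^{o(1)}$. Hence $\omega^{2l}q^{l^2}=o(1/d)$.

Define good tuples by applying Lemma~\ref{L:random} to $G'$. List $V(G')$ in
uniformly random order, and let $X_1,\ldots,X_s$ be the first $s$
consecutive blocks of length $l$. For $i\neq j$, the pair $(X_i,X_j)$ is
distributed as the pair $(X,Y)$ of that lemma, conditioned on its $2l$
entries being distinct. This condition has probability at least
$1-2l^2/n'\geq1/2$, so imposing it at most doubles the probability of any
event.

Call $i$ \textsl{usable} if $X_i$ is good and each of its entries has a
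neighbour in $C_i$. The probability that $i$ is not usable is at most
\begin{equation}\label{E:usable}
4/\omega+le^{-\gamma a}n/n'=o(1).
\end{equation}
The probability that $i$ and $j$ are usable but no edge joins $X_i$ to $X_j$
is at most $2\omega^{2l}q^{l^2}=o(1/d)$. By Markov's inequality, there is an
ordering for which neither the number of unusable indices nor the number of
such pairs $\{i,j\}$ exceeds three times its expectation.

The sets $C_i\cup X_i$, for usable $i$, are disjoint and connected.
Contracting them gives a minor $J$ of $G$ with $(1+\epsilon/2-o(1))t$
vertices and $o(t^2/d)$ non-edges. Lemma~\ref{L:complete}, with
$b=\epsilon t/7$, shows that $J\succ H$.
\end{proof}

\section{The Sparse Case}\label{S:sparse}

If the graph in Lemma~\ref{L:minimal} has order at most $36m$, it already
satisfies the conclusion of Theorem~\ref{T:sparse}. If it is larger, we
need not preserve its average degree: by the second bound
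in~\eqref{E:lambda}, any small $r$-connected minor with $5m^2$ edges will
do. A union of neighbourhoods supplies these edges. To obtain the
connectivity we split the union into well-connected pieces and stitch them
together, as in~\cite[Section~6]{HNW}.

\begin{proof}[Proof of Theorem~\ref{T:sparse}]
Let $k=15r$, so that $k\leq m/16$. Since $G\in\Emk$, we may pass to a minor
and assume instead that $G$ is as in Lemma~\ref{L:minimal}. If
$|G|\leq36m$, take $F=G$. Here $e(G)/|G|>m-mk/|G|>m-k$, and the first bound
in~\eqref{E:lambda} finishes the proof.

Suppose then that $|G|>36m$. The average degree is at most $2m$, so at least
$|G|/3>12m$ vertices have degree less than $3m$. The closed neighbourhood
of such a vertex has size at most $3m$ and, by Lemma~\ref{L:minimal},
induces a graph of minimum degree greater than $m$. Taking these
neighbourhoods one at a time, we reach a union $U$ with
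$$
12m\leq|U|\leq15m\qquad\text{and}\qquad\delta(G[U])>m.
$$

Starting from $G[U]$, delete a cutset of fewer than $r$ vertices from some
component, and repeat for as long as possible. The first $15$ steps remove
at most $k\leq m/16$ vertices. Throughout these steps the minimum degree
therefore exceeds $15m/16\geq|U|/16$, so there are at most $15$ components.
Each step increases the number of components, so the process ends after at
most $14$ steps. It leaves a graph $G[W]$ whose components
$B_1,\ldots,B_j$, where $j\leq15$, are $r$-connected and have more than $k$
vertices each. Moreover,
$$
2e(G[W])\geq11m\cdot\frac{15m}{16}>10m^2.
$$

Choose $r$ vertices in each of $B_2,\ldots,B_j$, making fewer than $k$ in
all. Since $\kappa(G)>k$ and $|B_1|>k$, Menger's theorem gives disjoint
paths in $G$, one from each chosen vertex to $B_1$. It does not matter how
often they meet $W$ on the way. Contract each vertex of these paths that
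lies outside $W$ into the nearest preceding vertex of $W$ on its path, and
delete all other vertices outside $W$. This gives a minor $F\supseteq G[W]$,
with vertex set $W$, in which each of $B_2,\ldots,B_j$ is joined to $B_1$ by
$r$ disjoint paths.

If fewer than $r$ vertices are deleted from $F$, then what remains of each
$B_i$ is connected, and for $i\geq2$ one of its paths to $B_1$ is untouched.
So $\kappa(F)\geq r$. Finally $|F|\leq15m$, and the second bound
in~\eqref{E:lambda} gives $\lambda(F)>\sqrt{10}\,m>m/\alpha$, because
$\alpha>0.319>1/\sqrt{10}$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{A further extension}

The parameters in \S\ref{S:dense} were chosen for convenience. A more
economical choice gives an explicit error term.

\begin{theorem}
If $H$ has average degree $d$, and $d$ is sufficiently large, then
$$
c(H)\leq\alpha|H|\sqrt{\log d}+O(|H|\log\log d),
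$$
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Write $t=|H|$ and $L=\sqrt{\log d}$. Let $K$ be a large absolute constant,
and let $d$ be large in terms of $K$. The implied constants in this proof do
not depend on $K$. Put $r=\lceil Kt\log L\rceil$ and
$m=\lceil\alpha tL\rceil+16r$. We show that $c(H)\leq m$.

The minor $F$ given by Theorem~\ref{T:sparse} has $|F|\leq36m$,
$\kappa(F)\geq r$ and $\lambda(F)\geq t(L+K\log L)$. In both cases of the
construction in \S\ref{S:sparse} it also has $|F|>m$ and
$\delta(F)\geq|F|/36$. Run the proof of Theorem~\ref{T:dense} on $F$, with
$$
s=\lceil t+4t/L\rceil,\qquad\gamma=1/72,\qquad
a=\lceil216\log L\rceil,\qquad\omega=L^2.
$$
We have $n=\Theta(tL)$ and $3as/\gamma=O(t\log L)$, so Lemma~\ref{L:cores}
applies if $K$ is large. Each factor $1-o(1)$ leading to~\eqref{E:size} is
now $1-O((\log L)/L)$, and so
$$
l\sqrt{\log(1/q)}\geq L+(K-O(1))\log L.
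$$
Since $\omega^{2l}=e^{O(L\log L)}$, this gives
$\omega^{2l}q^{l^2}\leq1/(dL^2)$ if $K$ is large. The left side
of~\eqref{E:usable} is $O(1/L^2)$. The minor $J$ therefore has at least
$t+4t/L-O(t/L^2)$ vertices and $O(t^2/(dL^2))$ non-edges, and
Lemma~\ref{L:complete} applies with $b=t/L$.
\end{proof}

\end{document}
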